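# Counting fans: the two-colour Brown–Erdős–Sós problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for every $k$, every 2-colouring of the blocks of a sufficiently large Steiner triple system has $k$ blocks of one colour on at most $k+3$ points. This completes the two-colour case of a problem of Conlon and Nenadov. We also lower the density known to force such configurations for all $k$ from $2/3$ to $8/15$. For $k=4$ we lower it from $4/9$ to $1/3$, settle the three-colour case, and show that $1/3$ is the exact threshold for forcing $\Omega(n^3)$ configurations.

## 1. Introduction

A *linear triple system* is a family of 3-sets (*blocks*), any two of which share at most one point. If it has $n$ points and $m$ blocks, its *density* is $3m/\binom n2$. Steiner triple systems are those of density 1. A *$(v,k)$-configuration* is a set of $k$ blocks on at most $v$ points.

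The Brown–Erdős–Sós conjecture [1] says that any fixed positive density forces a $(k+3,k)$-configuration when $n$ is large. Ruzsa and Szemerédi [7] proved it for $k=3$, and it is open for every $k\ge4$.

Conlon and Nenadov proposed a Ramsey version [9, Problem 1.1]. It asks for a proof that every $c$-colouring of a large complete linear $r$-graph (one covering each pair exactly once) has $k$ edges of one colour on at most $(r-2)k+3$ vertices.

**Previous results.**

- Shapira and Tyomkyn [9] solved the Ramsey problem for $r\ge r_0(c)$, and for $c=2$, $r\ge4$. They left open the case $c=2$, $r=3$, and also singled out $(c,r,k)=(3,3,4)$ as unresolved.
- Keevash and Long [5] proved the density version for large uniformity.
- For triples, Santos and Tyomkyn [8] showed that any fixed density above $4/5$ suffices for all $k$.
- Gishboliner and Solymosi [3] improved this to $\frac{2(k-2)}{3(k-1)}$. This equals $4/9$ for $k=4$, is below $1/2$ only for $k\le4$, and tends to $2/3$.

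**New results.**

**Theorem 1.** For every $k\ge3$, every 2-colouring of the blocks of a sufficiently large Steiner triple system contains a monochromatic $(k+3,k)$-configuration.

Together with [9], this solves the Conlon–Nenadov problem for two colours and all $r$ and $k$.

**Theorem 2.** For every $k\ge3$ there is $\varepsilon_k>0$ such that every sufficiently large linear triple system of density at least $8/15-\varepsilon_k$ contains a $(k+3,k)$-configuration.

This improves [3] for every $k\ge6$.

**Theorem 3.**

1. For fixed $\varepsilon>0$, every linear triple system of density at least $1/3+\varepsilon$ has $\Omega(n^3)$ $(7,4)$-configurations.
2. Every 3-colouring of a Steiner triple system has $\Omega(n^3)$ monochromatic $(7,4)$-configurations.
3. For infinitely many $n$ there are linear triple systems with $n^2/18$ blocks, hence density $1/3+o(1)$, and only $o(n^3)$ $(7,4)$-configurations.

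We do not settle the Brown–Erdős–Sós conjecture itself, or the Ramsey problem for arbitrarily many colours.

**Method.** A 3-fan, or *sail*, is precisely a block lying inside the neighbourhood of a point, a fact that Füredi and Gyárfás [2] used to extend Mantel's theorem. So sails control the incidences between blocks and neighbourhoods. We make this exact in identity (1) below and apply it inside small closed subsystems. Subsystems with at most two sails then satisfy the inequalities we need. The main work is to pay for the remaining sails.

Counting bowties and gluing dense pieces along a block are ideas from [9]; see also [3, 8]. The function $\delta$ below is the predimension familiar from Hrushovski's constructions.

## 2. The fan identity

Fix a linear triple system. Two points are *adjacent*, and their pair is *covered*, if they lie in a common block. The covered pairs form the *shadow graph*, and $N(v)$ is the neighbourhood of $v$ in it. We count four kinds of object.

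- A *flag* $(e,v)$ is a block $e$ with a point $v\notin e$. We identify it with the set $e\cup\{v\}$.
- A *bowtie* is a pair of intersecting blocks.
- A *triangle* consists of three blocks $e_i=\{x_j,x_l,w_i\}$ on six distinct points, where $\{i,j,l\}=\{1,2,3\}$. The $x_i$ are its *corners* and the $w_i$ its *tips*. We keep this notation throughout.
- A *sail* consists of blocks $xaa'$, $xbb'$, $xcc'$ and a *crossing block* $abc$. Its *centre* is $x$.

A set of points is *closed* if it contains every block that it meets in two points. A set *generates* its closure, the smallest closed set containing it. A *plane* is the closure of a flag. A bowtie generates the same plane as each of its four flags, a triangle the same plane as each of its three bowties, and a sail the same plane as each of its three triangles.

Let $L(P),B(P),T(P),Y(P)$ be the numbers of flags, bowties, triangles and sails that **generate** the plane $P$. For a family of planes, these symbols denote sums over the family.

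If $|P|=4$, then $L=1$ and $B=T=Y=0$. If $|P|\ge5$, every generating flag $(e,v)$ has $j=|e\cap N(v)|\ge1$. It belongs to $j$ bowties. There are $\binom j2$ triangles with block $e$ and opposite corner $v$, and $\binom j3$ sails with crossing block $e$ and centre $v$. Summing $1=j-\binom j2+\binom j3$ gives
$$L(P)=4B(P)-3T(P)+Y(P).\tag{1}$$

Let $\delta(X)$ be $|X|$ minus the number of blocks inside $X$. This function is submodular:
$$\delta(X\cup X')+\delta(X\cap X')\le\delta(X)+\delta(X').$$

## 3. Free configurations

A *free configuration* is a set of points with some of the blocks inside it, built from a flag by steps of two types.

- **(a)** Add a new point, and a block consisting of it and two old points.
- **(b)** Add a triangle whose three corners are new, and whose three tips are old and do not form a block.

A free configuration on $m$ points has $m-3$ blocks. A set is *free* if, with **all** the blocks inside it, it is a free configuration. The points of any plane can be reached from any generating flag by steps (a).

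**Lemma 4.** In a free configuration, a set $X$ of at least four points contains at most $|X|-3$ of the configuration's blocks.

*Proof.* If $X$ contains at most three blocks, this follows from linearity. Otherwise use induction. The last step contributes no more blocks than points to $X$, so we are done if $X$ has at least four old points. If it has fewer, its blocks must be the three blocks of a step (b) and a block formed by the tips. This is excluded. ∎

Thus every subset of a free set with at least four points has $\delta\ge3$. In particular, a plane inside a free set is free. Any construction by steps that reaches all the points of a free set uses all its blocks.

**The effect of a step (a).** Suppose the step adds $g=\{u,u',w\}$, with $w$ new. Let $\Lambda$ be the graph of pairs that form an old block with $u$ or with $u'$. It is a union of two edge-disjoint matchings. A cycle of length $q$ would give $q$ blocks on $q+2$ points, so by Lemma 4 its components are paths.

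A component $p_0\dots p_q$ with $q\ge1$ gives:

- $q$ new bowties, one for each edge;
- $q-1$ new triangles, with corners $u,u',p_i$ and tips $p_{i-1},p_{i+1},w$;
- $\max(q-2,0)$ new sails, one for each three-edge subpath.

There are no other new bowties, triangles or sails, since $w$ lies in only one block so far. All those coming from one component generate the same plane.

**Lemma 5.** Every free plane with at least five points satisfies $B-2T+Y\ge1$.

*Proof.* Build it from a generating flag by steps (a). A path whose objects generate the plane contributes 1 to $B-2T+Y$ if $q=1$, and 0 if $q\ge2$. The first step contributes 1. ∎

Call a triangle *productive* if two of its tips are adjacent.

**Lemma 6.** Unless it consists of a single sail, a plane $P$ is generated by at least $Y(P)$ productive triangles.

*Proof.* Let $s(\tau)$ be the number of sails containing the triangle $\tau$. It is the number of corners adjacent to their opposite tips, so $s(\tau)\le3$. It suffices to show that in each sail generating $P$, the productive triangles satisfy $\sum 1/s(\tau)\ge1$.

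Write the sail as $xaa',xbb',xcc',abc$. Define a digraph on $\{a,b,c\}$ by drawing $p\to q$ when $pq'$ is covered and $p\neq q$. Let $\tau_c$ be the triangle with corners $x,a,b$ and tips $c,b',a'$, and define $\tau_a,\tau_b$ similarly. Then $s(\tau_c)$ is one plus the number of arcs between $a$ and $b$. Also, $\tau_c$ is productive if $c$ has an outgoing arc or $a'b'$ is covered.

If exactly $j\ge1$ of $a,b,c$ have outgoing arcs, their $j$ triangles are productive and have $s\le j$, as required. If there are no arcs, all three triangles have $s=1$. One of them is then productive unless $a'b',a'c',b'c'$ are all uncovered. In that case the sail covers all the covered pairs among its points, so it is all of $P$. ∎

Let a productive triangle $\tau$ generate a free plane $S$. By Lemma 4 its tips do not form a block, so they generate a plane $Q\subseteq S$. We call $Q$ the *child* of $S$ through $\tau$.

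No corner of $\tau$ lies in $Q$. Otherwise all three would, since $Q$ is closed. Order $Q$ as it is generated from the tips. Each subsequent point is the last point of exactly one block of $Q$, but the last corner would be the last point of two.

Hence $S$ is built from $Q$ by a step (b) adding $\tau$, followed by steps (a). Call $\tau$ *long* if there are at least two of these steps (a), that is, if $|S\setminus Q|\ge5$.

**Lemma 7.** If $S$ is a free plane with $Y(S)\ge3$, then all but at most one of its productive generating triangles are long.

*Proof.* Suppose $\tau$ is not long. The blocks of $S$ not inside $Q$ are $e_1,e_2,e_3$ and possibly one more. After relabelling, this last block is $\{x_1,y,z\}$, where $y\in Q$ and $z$ lies in no other block of $S$. It cannot be a crossing block, and $z$ cannot be a centre.

Consider a sail generating $S$. If its crossing block lies in $Q$, its centre is a corner with three neighbours in $Q$. So the centre is $x_1$ and the crossing block is $\{y,w_2,w_3\}$. This gives at most one sail, and requires $y\ne w_1$.

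If its crossing block is $e_i$, inspection of the neighbours of the corners shows that $y=w_1$. The centre is then $x_1$ for $i=1$, and $w_1$ for $i=2,3$.

So $Y(S)\ge3$ forces exactly three generating sails, with crossing blocks $e_1,e_2,e_3$. This determines $\tau$ from $S$. ∎

**Lemma 8.** Let $\mathcal O$ be a family of planes inside a free set $U$. Suppose $U$ can be built by steps from a flag generating a member of $\mathcal O$. Let $Z$ count the triangles that generate a member of $\mathcal O$ but whose tips do not. Then
$$L(\mathcal O)+Z\ge3B(\mathcal O)+1.$$

*Proof.* Call an object *relevant* if it generates a member of $\mathcal O$. At each stage of the construction, call a triple of current points *bare* if none of its pairs lies in a current block. The *tokens* of that stage are its

- relevant flags,
- relevant bare triples, and
- relevant triangles whose triple of tips is not relevant.

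Initially there is one token and no bowtie. At the end no relevant triple is bare, so there are $L(\mathcal O)+Z$ tokens. We show that each step gains at least three tokens for each new relevant bowtie.

*Step (a).* The only tokens lost are bare triples $\{u,u',v\}$. Each is replaced by the flag $(g,v)$, which has the same closure. Such a point $v$ lies on no edge of $\Lambda$.

Take a component $p_0\dots p_q$ of $\Lambda$ whose bowties are relevant. It supplies $q+1$ flags $(g,p_i)$. It also supplies $q$ flags $(f,w)$, one for each block $f$ giving an edge of the path. Each of its $q-1$ triangles, with tips $p_{i-1},p_{i+1},w$, supplies one further token:

- the triangle itself, if its triple of tips is not relevant;
- its triple of tips, if that triple is relevant and bare;
- otherwise the flag $(f,w)$, where $f$ is the old block through $p_{i-1}$ and $p_{i+1}$.

In the last case $f$ avoids $u,u'$, since $\Lambda$ is acyclic. Two triangles cannot give the same $f$: that would force $f=\{p_{j-2},p_j,p_{j+2}\}$ for some $j$, giving five blocks on seven points. So these $3q$ new tokens are distinct, also across components.

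*Step (b).* No token is lost. Let $\tau$ be the new triangle. There are three kinds of new bowtie.

First, $\tau$ has three bowties. If they are relevant, use the nine flags $(e_i,p)$ with $p$ a point of $\tau$.

Second, an old block $f_i=\{w_j,w_l,y_i\}$ through two tips gives two bowties. Both belong to the triangle $\tau'=\{f_i,e_j,e_l\}$, whose tips are $y_i,x_j,x_l$. If they are relevant, use the five flags
$$(f_i,x_1),\ (f_i,x_2),\ (f_i,x_3),\ (e_j,y_i),\ (e_l,y_i).$$
The sixth token is $(e_i,y_i)$ if the tips of $\tau'$ form a relevant triple, and $\tau'$ otherwise. The points $y_i$ that occur are distinct and are not tips, so no token is repeated.

Third, an old block $f=\{w_i,y,y'\}$ through exactly one tip gives one bowtie. Its flags are $(f,x_j)$, $(f,x_l)$, $(e_i,y)$ and $(e_i,y')$. Different bowties of this kind have different flags. The only one of the four that may already have been used is $(e_i,y_i)$. So at least three remain. ∎

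## 4. Proofs of Theorems 1 and 2

Put $K=k+3$. Until the end of Proposition 11, assume that the system has no $(k+3,k)$-configuration. Then no set of exactly $K$ points has $\delta\le3$. We must take care that a step (b) does not jump over this forbidden size.

For a flag $\varphi$, let $h(\varphi)$ be the largest $m$ such that, for every $4\le i\le m$, some free configuration on $i$ points contains the points of $\varphi$. Then $h(\varphi)<K$. The definition immediately gives the following.

> $(*)$ If a free configuration contains $\varphi$ and has at most $h(\varphi)+1$ points, then it, and every configuration obtained from it by steps (a), has at most $h(\varphi)$ points.

In particular, every plane has fewer than $K$ points.

Call $\varphi$ *degenerate* if some free configuration containing $\varphi$, with at most $h(\varphi)$ points, has an additional block of the system inside its point set.

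**Lemma 9.** Each block $e$ belongs to fewer than $K$ degenerate flags.

*Proof.* Choose a maximal $D\supseteq e$ with $\delta(D)\le2$ and $|D|<K$. Suppose $(e,v)$ is degenerate and $v\notin D$. Take free configurations $F_4,\dots,F_m$ containing it, with $|F_i|=i$, such that $F_m$ spans an additional block. Let $i$ be the first index with $F_i\cap D\ne e$, or let $i=m$ if there is none.

For $4\le j<i$, the set $D\cup F_j$ has $|D|+j-3$ points and $\delta\le3$. None of these consecutive sizes is $K$. Hence $|D\cup F_i|\le|D|+i-3\le K$.

At least $|F_i\setminus D|$ blocks lie inside $F_i$ but not inside $D$. This follows from Lemma 4 if $F_i\cap D\ne e$, and from the additional block otherwise. So $\delta(D\cup F_i)\le2$, and therefore $|D\cup F_i|<K$. Since $v\in F_i$, this contradicts the maximality of $D$. ∎

Call a plane *good* if none of its generating flags is degenerate. Good planes are free by $(*)$, and all but $O_k(n^2)$ planes are good by Lemma 9.

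Call a good plane $S$ *heavy* if $Y(S)\ge3$. For heavy $S$, let $\mathcal D(S)$ consist of $S$, its children through long triangles, and all their descendants through arbitrary productive triangles. These are free planes inside $S$.

Join two heavy planes if their families $\mathcal D$ have a common member. A *cluster* is the union of the families $\mathcal D(S)$ over a connected component of this graph. Distinct clusters are disjoint families of planes.

**Lemma 10.** The closure of the union of a cluster is a free set with fewer than $K$ points. It can be built by steps from a flag generating a member of the cluster.

*Proof.* Order the heavy planes of the component so that each family $\mathcal D$ after the first meets an earlier one. We add them one at a time, taking the closure each time. The assertion holds for the first plane.

Let $U$ be the current closed free set, and let $S\not\subseteq U$ be the next heavy plane. Choose $P\in\mathcal D(S)$ belonging to an earlier family. Then $P\subseteq U$, so $P\ne S$. Thus $P\subseteq Q$, where $Q$ is the child of $S$ through some long triangle $\tau$.

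*Building $U$ from $P$.* Let $I$ be a maximal set obtainable from $P$ by steps inside $U$. It is closed. If it contains the tips of a triangle in $U$, it contains the whole triangle. Indeed, if it contains a corner this follows from closedness, and otherwise a step (b) would apply.

So, for planes inside $U$, the set $I$ contains a child if and only if it contains the parent. By connectivity, $I$ contains all the earlier heavy planes. Hence $I=U$, and there is a sequence of steps
$$P=I_0\subset I_1\subset\dots\subset I_m=U.$$

*Two spare points.* Let $\varphi$ be a flag of $\tau$. Build $S$ from $\varphi$ by steps (a): first $\tau$, then $Q$, then the remaining points. Since $\tau$ is long, the last two points lie outside $Q$ and $\tau$. Let $S^-$ be $S$ without these two points, and put $F_t=S^-\cup I_t$.

Then $F_t$ is obtained from $F_{t-1}$ by steps adding at most three points in total. (If the chain uses a step (b) and a corner is already in $F_{t-1}$, add the missing corners by steps (a).) So $F_t$ carries a free configuration built from $\varphi$. This extends to $S\cup I_t$ by steps (a).

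We claim that for every $t$,
$$|S\cup I_t|\le h(\varphi)\qquad\text{and}\qquad S\cap I_t\subseteq Q.\tag{2}$$
This holds for $t=0$. Assume it for $t-1$. Then $I_{t-1}$ avoids the two spare points, so
$$|F_t|\le|F_{t-1}|+3=|S\cup I_{t-1}|+1\le h(\varphi)+1.$$
Now $(*)$ gives the first assertion of (2).

As $\varphi$ is not degenerate, $\delta(S\cup I_t)=3$. Submodularity gives $\delta(S\cap I_t)\le3$. Put $A=Q\cup(S\cap I_t)$. Since $P\subseteq Q\cap I_t\subseteq S$, we have $\delta(Q\cap I_t)\ge3$. A second use of submodularity gives $\delta(A)\le3=\delta(Q)$.

Consider the construction of $S$ from $Q$ by adding $\tau$ and then using steps (a). Each step contributes at least as many points as blocks to $A$, so equality holds at every step. In particular, $A$ contains either no corner of $\tau$ or all three. If it contained all three, they would lie in the closed set $U$, forcing $S\subseteq U$. So it contains none.

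If $A\neq Q$, the earliest point of $A\setminus Q$ therefore forms a block with two points of $Q$. This is impossible because $Q$ is closed. Hence $A=Q$, proving (2).

Finally, extend $S\cup U$ to its closure by steps (a). By $(*)$ the result has at most $h(\varphi)<K$ points. It is free because $\varphi$ is not degenerate. ∎

**Proposition 11.** Let $\eta=1/(6K^3)$. The total numbers of flags, bowties and triangles in the system satisfy
$$(1-\eta)L\ge\tfrac52B-O_k(n^2),\tag{3}$$
$$(1-\eta^2)L\ge2B+T+\eta(3T-2B)-O_k(n^2).\tag{4}$$

*Proof.* Call each cluster a *piece*, and also each good plane that belongs to no cluster. The planes in no piece contribute $O_k(n^2)$ to every count. Each piece lies in a free set of fewer than $K$ points, so it has $L,T\le K^3$. It therefore suffices to prove, for each piece, that
$$L-\tfrac52B\ge\tfrac12,\qquad L-2B-T+\eta(2B-3T)\ge\eta.\tag{5}$$
The second inequality holds whenever $L-2B-T\ge1$, because $3\eta T\le1/2$.

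*A single plane.* The four-point case is clear. Otherwise $Y\le2$, and (1) and Lemma 5 give
$$L-\tfrac52B=\tfrac32(B-2T+Y)-\tfrac12Y\ge\tfrac12,$$
$$L-2B-T=2(B-2T+Y)-Y\ge2-Y.$$
This suffices unless $Y=2$. In that case $2T\le B+1$, and $B\ge6$ because a sail has six bowties. So $2B-3T\ge1$, and (5) follows again.

*A cluster $\mathcal O$.* Lemmas 8 and 10 give $L\ge3B-Z+1$. For $P\in\mathcal O$ with at least five points, let $Z(P)$ be its contribution to $Z$. We claim that
$$Z(P)\le T(P)-Y(P)+1.$$
This is trivial if $P$ is a single sail. Otherwise Lemma 6 gives at least $Y(P)$ productive generating triangles. By Lemma 7 and the definition of $\mathcal D$, all but at most one of them give a child in $\mathcal O$. This proves the claim.

Lemma 5 now yields $Z(P)\le B(P)-T(P)$. It also yields $2Z(P)\le B(P)$: use the claim if $Y(P)\ge1$, and use $Z(P)\le T(P)$ if $Y(P)=0$. Summing over $\mathcal O$ gives $L\ge2B+T+1$ and $L\ge\frac52B+1$. ∎

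**Proof of Theorem 2.** At density $d$ we have $L=dn^3/6+O(n^2)$. By convexity,
$$B=\sum_v\binom{\deg v}{2}\ge d^2n^3/8-O(n^2).$$
If there is no $(k+3,k)$-configuration, (3) gives $d\le\frac8{15}(1-\eta)+o(1)$. Take $\varepsilon_k=\eta/2$. ∎

**Proof of Theorem 1.** Suppose neither colour class has a $(k+3,k)$-configuration. Let $L,B,T$ be the totals over the two classes. They satisfy (4), and $L=n^3/6+O(n^2)$. Every point lies in $(n-1)/2$ blocks, so convexity gives $B\ge n^3/16-O(n^2)$.

The two shadow graphs form a 2-colouring of $K_n$. We use Goodman's count [4]: three points span three monochromatic two-edge paths if they form a monochromatic triangle, and one otherwise. Hence
$$4B=n^3/6+2T+O(n^2).$$
Consequently
$$2B+T=4B-n^3/12+O(n^2)\ge n^3/6-O(n^2),$$
$$3T-2B=4B-n^3/4+O(n^2)\ge-O(n^2).$$
These contradict (4) for large $n$. ∎

## 5. Four blocks on seven points: proof of Theorem 3(1) and 3(2)

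We use one standard result on graph limits [6, Chapters 9–11]. Every sequence of graphs with orders tending to infinity has a subsequence that, suitably labelled, converges in cut norm to a symmetric measurable function $W:[0,1]^2\to[0,1]$. All homomorphism densities then converge to those of $W$.

**Lemma 12.** Suppose a sequence of linear triple systems has $o(n^3)$ $(7,4)$-configurations, and its shadow graphs converge in cut norm to $W$. Then $\int W\le1/3$. If equality holds, $[0,1]$ has a partition into three sets inside each of which $W=0$ almost everywhere.

*Proof.* A bowtie has four *cross pairs*, the pairs of its points lying in neither of its blocks. Two covered cross pairs give a $(7,4)$-configuration. So only $o(n^3)$ bowties have more than one, and
$$3T\le B+o(n^3).\tag{6}$$

*First we show that $W\le1/2$ almost everywhere*, by a variant of the induced matching argument of [7]. Suppose $\{W\ge1/2+\gamma\}$ has measure $4\beta>0$, where $\gamma>0$. Put $f=\max(1/2+\gamma-W,0)$ and $\epsilon=\beta\gamma/24$.

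Apply Lebesgue's differentiation theorem in the first variable and average over the intervals of a fine dyadic partition. We get an interval $J$ of length at most $\beta$ such that $f(\cdot,y)$ has average at most $\epsilon$ on $J$ for a set of $y$ of measure more than $3\beta$.

Let $A$ be the set of $(|J|+o(1))n$ points corresponding to $J$. Let $f_n$ be the average of $f$ on the $n\times n$ grid, so that $f_n\to f$ in $L^1$. For large $n$ there is a set $R$ of at least $\beta n$ points, disjoint from $A$, with $\sum_{a\in A}f_n(a,y)\le2\epsilon|A|$ for all $y\in R$.

By cut-norm convergence, uniformly over $A'\subseteq A$ and $R'\subseteq R$, the number of shadow edges between them satisfies
$$e(A',R')\ge(\tfrac12+\gamma)|A'||R'|-2\epsilon|A||R'|-o(n^2).\tag{7}$$
In particular, $e(A,R)\ge\beta|A|n/3$.

For each point $x$, the $A$–$R$ pairs forming a block with $x$ make a matching $M_x$. These matchings partition the $A$–$R$ edges, and each has size at most $|A|$. So at least $\beta n/6$ points $x$ have $m=|M_x|\ge\beta|A|/6$.

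For such an $x$, (7) gives at least $(1+\gamma)m^2/2-o(n^2)$ edges between the two sides of $M_x$. This exceeds $m+\binom m2$ by $\Omega(n^2)$. Hence $\Omega(n^2)$ bowties at $x$ have two covered cross pairs. Summing over $x$ gives a contradiction.

*Now put $X=2W$*, which takes values in $[0,1]$. Let $d,s,t$ be the homomorphism densities of an edge, a two-edge path and a graph triangle in $X$. Inequality (6) gives $t\le s/2$, and Cauchy–Schwarz gives $s\ge d^2$. Therefore
$$0\le\int X(x,y)(1-X(x,z))(1-X(y,z))=d-2s+t\le d-\tfrac32s\le d-\tfrac32d^2.$$
Thus $d\le2/3$, that is, $\int W\le1/3$.

If equality holds, the triple integral vanishes and $1-X$ has constant degree $1/3$. We ignore null sets. For almost every $z$, the set $C_z=\{x:X(x,z)<1\}$ has measure at least $1/3$, and $X=0$ on $C_z\times C_z$. The degree condition then forces $C_z$ to have measure exactly $1/3$, with $X=1$ between $C_z$ and its complement. Choosing $z'\notin C_z$ and then $z''\notin C_z\cup C_{z'}$ gives the partition. ∎

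Part 1 follows by applying Lemma 12 to a convergent subsequence of counterexamples.

For part 2, suppose a sequence of 3-colourings has $o(n^3)$ monochromatic $(7,4)$-configurations. Pass to a subsequence along which each of the three shadow graphs converges, each with its own labelling. The limiting densities sum to 1, so by Lemma 12 each equals $1/3$.

Each colour therefore has a tripartition of the points with $o(n^2)$ pairs of that colour inside its parts. The common refinement of these partitions has a part of size at least $n/27$. That part contains only $o(n^2)$ pairs altogether, a contradiction. ∎

## 6. The construction: proof of Theorem 3(3)

Let $D$ be a large odd integer and let $C=\{-1,1\}^D$.

**A family of maps.** For odd $1\le t\le D$, let $\mathcal M_t$ be the set of signed permutation matrices $M$ with $M+M^{\mathsf T}=2\Pi_M$, where $\Pi_M$ is a coordinate projection of rank $t$. This set is nonempty: fix $t$ coordinates, and act on the others in pairs by $(p,q)\mapsto(q,-p)$.

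For $M\in\mathcal M_t$ and $a\in C$ we have $\langle a,Ma\rangle=t$. The signed permutation group preserves $\mathcal M_t$ under conjugation, and it is transitive on the pairs $(a,y)\in C^2$ with $\langle a,y\rangle=t$. So all these pairs satisfy $Ma=y$ for the same positive number of $M\in\mathcal M_t$.

Repeating each $\mathcal M_t$ a suitable number of times, we get a multiset $\mathcal M$ and an integer $\lambda$ with the following property. Each pair with $\langle a,y\rangle>0$ satisfies $Ma=y$ for exactly $\lambda$ members $M$, and no other pair does for any member. For each such pair, give these members distinct labels $\ell(M,a)\in\mathbb Z_\lambda$.

Choose $M\in\mathcal M$ and $a,b\in C$ uniformly and independently. We claim that
$$\Pr\big(\langle a,Mb\rangle>0\text{ and }\langle b,Ma\rangle>0\big)=O(D^{-1/6}).\tag{8}$$
The rank $t$ of $\Pi_M$ is distributed as the absolute value of a sum of $D$ random signs, so $\mathbb E t\le\sqrt D$. The two inner products in (8) add up to $2\langle a,\Pi_Mb\rangle$, whose second moment is $4\mathbb Et$. By Chebyshev's inequality, this sum exceeds $D^{1/3}$ with probability at most $4D^{-1/6}$.

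If the sum is at most $D^{1/3}$ and both terms are positive, then $0<\langle a,Mb\rangle\le D^{1/3}$. This has probability $O(D^{-1/6})$, because $\langle a,Mb\rangle$ is a sum of $D$ independent random signs. This proves (8).

**The triple system.** Let $A,A'$ be disjoint copies of $C\times\mathbb Z_\lambda$, and put $m=|A|$. Then $|\mathcal M|=m/2$. Let $\Gamma$ be the tripartite system on $\mathcal M,A,A'$ with blocks
$$\{M,\ (a,i),\ (Ma,\ i+\ell(M,a))\}.$$
Any two points of a block determine it. So $\Gamma$ is linear, and it has $m^2/2$ blocks.

Let $H$ have the three parts
$$\mathcal M\times A\times A',\qquad A\times A'\times\mathcal M,\qquad A'\times\mathcal M\times A.$$
Three points, one from each part, form a block of $H$ if they form a block of $\Gamma$ in each coordinate. Then $H$ is linear and regular. It has $n=3m^3/2$ points and $m^6/8=n^2/18$ blocks.

**Counting configurations.** Every linear $(7,4)$-configuration consists of a triangle $123,345,156$ together with one of $367$, $246$, $267$; see [2, §1.3]. The first is the sail, which is not tripartite. In the other two, the bowtie $\{123,156\}$ has the disjoint covered cross pairs $35$ and $26$. Such a bowtie and its two cross pairs determine the configuration, so it suffices to count these bowties.

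Choose a uniformly random point in one part of $H$, and two independent uniformly random blocks through it. Look at the coordinate in which this point lies in $\mathcal M$. There the two blocks give independent uniform $M,a,b$.

If the blocks are distinct, only two of their cross pairs join different parts. If both are covered, the event in (8) occurs. Hence $H$ has $O(n^3D^{-1/6})$ $(7,4)$-configurations. Letting $D\to\infty$ completes the proof. ∎
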